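\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathscr F}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\M}{\mathcal M}
\newcommand{\Av}{\mathsf M}
\newcommand{\Dom}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ot}{\otimes}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Stochastic maximal regularity and Doob's inequality]
{Stochastic maximal regularity, Doob's inequality, and noncommutative $L^q$-spaces}
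\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stochastic maximal $L^p$-regularity in UMD Banach spaces $E$ with type $2$. The geometric condition on $E$ behind this property is the $R$-boundedness of a family of elementary stochastic convolutions. We prove, without assuming any lattice structure, that this condition is equivalent to Doob's maximal inequality for martingales of quadratic forms on $E$. It follows that, for every von Neumann algebra $\M$ and all $2\le q<\infty$ and $2<p<\infty$, every operator on $L^q(\M)$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$ has stochastic maximal $L^p$-regularity. The result extends to a large class of symmetric operator spaces, and the solutions depend continuously on the coefficients in the maximal regularity norm.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity of solutions of the equation
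\begin{equation}\label{SCP}\tag{SCP}
dX(t)=AX(t)\,dt+G(t)\,dW_H(t),\quad t\ge0,\qquad X(0)=0.
\end{equation}
Here $A$ generates a bounded analytic $C_0$-semigroup $S$ on a UMD space $E$ with type $2$, $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$, and $G$ is an adapted process with values in the space $\g(H,E)$ of $\g$-radonifying operators. The solution is the stochastic convolution $S\diamond G(t)=\int_0^tS(t-s)G(s)\,dW_H(s)$. One says that $A$ has \emph{stochastic maximal $L^p$-regularity} if
\begin{equation}\label{eq.smr}
\|(-A)^{1/2}S\diamond G\|_{L^p(\R_+\times\Omega;E)}\le C\|G\|_{L^p(\R_+\times\Omega;\g(H,E))}
\end{equation}
for all adapted $G$.

For the Laplacian on $L^q(\R^d)$ such estimates are due to Krylov \cite{Kry}. Van Neerven, Veraar and Weis \cite{NVW12a} proved \eqref{eq.smr} for $E=L^q(\mu)$, $2\le q<\infty$ and $2<p<\infty$, whenever $-A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. In \cite{NVW12b} they isolated the property of $E$ that is used:
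\begin{itemize}
\item[$(S_p)$] The operators
\[
J_rG(t):=r^{-1/2}\int_{(t-r)\vee0}^tG(s)\,dW_H(s),\qquad r>0,
\]
are $R$-bounded from $L^p_\FF(\R_+\times\Omega;\g(H,E))$ to $L^p(\R_+\times\Omega;E)$.
\end{itemize}
For Banach lattices they related $(S_p)$ to the lattice maximal function, and found that it fails in $\ell^2(\ell^4)$ \cite{NVW15}. Recently Lorist, van Neerven, Veraar and Weis \cite{LNVW} proved that $(S_p)$ is necessary for the stochastic maximal regularity of two canonical operators, that a bounded $H^\infty$-calculus alone is not sufficient, and that $(S_2)$ characterises Hilbert spaces up to isomorphism.

The problem is therefore to decide which spaces have $(S_p)$. To our knowledge all previous positive results come from lattices, and the question was open for the main UMD spaces with type $2$ outside that class, the noncommutative $L^q$-spaces. These cannot be reached by embedding: for $q\ne2$ the Schatten class $\mathscr S^q$ fails Pisier's contraction property, so it is not a subspace of a lattice with finite cotype (see \cite[Chapter 7]{HNVW}).

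Our main abstract result, Theorem \ref{t.char}, characterises $(S_p)$ by a martingale inequality. Let $\rho(Q)$ be the $L^2$-norm of a centred Gaussian vector in $E$ with covariance $Q$. Then $(S_p)$ holds if and only if
\begin{equation}\label{eq.D}
\Big\|\rho\Big(\sum_n\E_nQ_n\Big)\Big\|_p\le C\Big\|\rho\Big(\sum_nQ_n\Big)\Big\|_p
\end{equation}
for all finite filtrations, with conditional expectations $\E_n$, and all random covariances $Q_n$. It is also equivalent to a maximal inequality for quadratic forms on $E$. Combining this with Junge's noncommutative Doob inequality \cite{Junge} we obtain:

\begin{thm}\label{t.main}
Let $\M$ be a von Neumann algebra, let $2\le q<\infty$ and $2<p<\infty$. Then $E=L^q(\M)$ has $(S_p)$. If $-A$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus on $E$, with $\sigma<\pi/2$ and bound $K$, then \eqref{eq.smr} holds with $C=C_{p,q,\sigma}K$.
\end{thm}

The algebra may be of type III, the calculus need not be completely bounded, and the constant does not depend on $\M$. We also determine which of the spaces $L^r(\mu;L^q(\M))$ have $(S_p)$, and we treat symmetric spaces of measurable operators.

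One step in the proof of Theorem \ref{t.smr} resembles the method of Kunze and van Neerven \cite{KvN}. They control a differentiable multiplier in the $\g$-norm through its derivative, which reduces matters to indicator functions \cite[Proposition 2.2, Lemma 2.6]{KvN}; the underlying inequality is due to Kalton and Weis. They then turn uniform bounds into convergence by testing on elementary integrands. For the kernel $(-A)^{1/2}S(u)$ the derivative estimate diverges logarithmically, because all dyadic intervals of $u$ contribute equally. We carry out a similar reduction on all dyadic intervals at once. The pieces are independent Gaussian vectors, so their covariances add, and \eqref{eq.D} is the inequality needed to sum them. The second part of the method then gives continuous dependence on the coefficients at the critical order $\frac12$ (Theorem \ref{t.dep}).

Several other ingredients are borrowed. Gaussian norms of covariances are used by Yaroslavtsev \cite{Yar}. The passage from two dyadic grids to positive operator-valued averages is due to Mei \cite{Mei}. The stopping time argument in Proposition \ref{p.dyadic} follows Lacey \cite{Lac}, and the $p$-independence of \eqref{eq.smr} for a fixed operator was proved by Lorist and Veraar \cite{LV}.

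Section \ref{s.cov} develops Doob's inequality for covariances. Section \ref{s.conv} connects it with stochastic convolutions, and Section \ref{s.dep} deals with the dependence on the coefficients. Theorem \ref{t.main} and its extensions are proved in Section \ref{s.appl}.

Complex Banach spaces are regarded as real ones, except in the functional calculus, for which real spaces are complexified. We refer to \cite{HNVW} for $\g$-radonifying operators, $R$-boundedness and the $H^\infty$-calculus. Throughout, $(\g_i)$ is a standard Gaussian sequence and $(\eps_i)$ is a Rademacher sequence. Constants implied by $\lesssim$ and $\eqsim$ do not depend on the functions being estimated or on their number.

\section{Doob's inequality for covariances}\label{s.cov}

In this section $E$ is a Banach space with type $2$ constant $\tau$. Let $\cC(E)$ be the cone of all finite sums $Q=\sum_ix_i\ot x_i$ in $E\ot E$. We write $P\le Q$ if $Q-P\in\cC(E)$, and put
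\[
\rho(Q):=\Big(\E\Big\|\sum_i\g_ix_i\Big\|^2\Big)^{1/2}.
\]
This is well defined, since the covariance determines the law of a centred Gaussian vector. For a finite-dimensional subspace $E_0$, the cone $\cC(E_0)$ is closed and $\rho$ is continuous on it. By adding independent Gaussian vectors one sees that $\rho$ is increasing and that
\begin{equation}\label{eq.type}
\rho\Big(\sum_iQ_i\Big)^2\le\tau^2\sum_i\rho(Q_i)^2.
\end{equation}
Since $\rho(cQ)^2=c\rho(Q)^2$ for $c\ge0$, every conditional expectation $\E'$ on a finite probability space satisfies
\begin{equation}\label{eq.jensen}
\rho(\E'Q)^2\le\tau^2\,\E'\rho(Q)^2.
\end{equation}

For a finite rank operator $R=\sum_ih_i\ot x_i$ from $H$ to $E$, with the $h_i$ orthonormal, put $[R]:=\sum_ix_i\ot x_i$. Then $\rho([R])=\|R\|_{\g(H,E)}$. The map $R\mapsto[R]$ is quadratic and positive. Hence $[\E'R]\le\E'[R]$ and $\sum_j[R_j]=\E[\sum_j\eps_jR_j]$, and \eqref{eq.jensen} gives
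\begin{equation}\label{eq.rad}
\rho\Big(\sum_j[R_j]\Big)^2\le\tau^2\,\E\Big\|\sum_j\eps_jR_j\Big\|_{\g(H,E)}^2.
\end{equation}
We call a function on $\R$ \emph{elementary} if it is bounded and measurable, has compact support, and takes its values in a finite-dimensional space. An elementary function $\Phi:\R\to H\ot E$ satisfies
\begin{equation}\label{eq.gamma}
\|\Phi\|_{\g(L^2(\R;H),E)}=\rho\Big(\int_\R[\Phi(s)]\,ds\Big),
\end{equation}
because both sides are the $L^2$-norm of the Wiener integral of $\Phi$.

Let $2\le p<\infty$. We consider the following property of $E$.
\begin{itemize}
\item[$(D_p)$] There is a constant $C$ such that \eqref{eq.D} holds for every finite probability space, every filtration $(\F_n)_{n=0}^N$ on it, and all $\cC(E)$-valued random variables $Q_0,\dots,Q_N$.
\end{itemize}
The $Q_n$ are not assumed to be adapted. For $E=\R$ this is the dual form of Doob's inequality in $L^{p/2}$.

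Let $(\cD_n)$ be the dyadic filtration of $[0,1)$. We write $\lb f\rb_I$ for the mean of $f$ over $I$, and $f^*$ for the dyadic maximal function.

\begin{prop}\label{p.dyadic}
Let $2\le p_0<\infty$. Suppose that \eqref{eq.D} holds with $p=p_0$ for the filtration $(\cD_n)_{n=0}^N$ and all $\cD_N$-measurable $Q_n$, uniformly in $N$. Then, with $f:=\rho(\sum_nQ_n)^2$, for all such $Q_n$ and all $g\ge0$ we have
\begin{equation}\label{eq.sparse}
\int_0^1\rho\Big(\sum_n\E_nQ_n\Big)^2g\,dt\lesssim\int_0^1f^*g^*\,dt.
\end{equation}
Moreover, $E$ has $(D_p)$ for $p=p_0$ and for all $2<p<\infty$. The constants depend only on $p$, $p_0$, $\tau$ and the constant in the hypothesis.
\end{prop}

\begin{proof}
\emph{Step 1} -- We prove the weak type estimate
\begin{equation}\label{eq.weak}
\Big|\Big\{\rho\Big(\sum_n\E_nQ_n\Big)^2>\lambda\Big\}\Big|\le\frac{C_1}{\lambda}\,\E f.
\end{equation}
We may assume that $\lambda\ge\E f$. Let $\nu$ be the first $n\le N$ with $\E_nf>\lambda$, and $\nu=\infty$ if there is none. Then $|\{\nu<\infty\}|\le\E f/\lambda$. Put $\tilde f:=\E_{\nu\wedge N}f$ and $\tilde Q_n:=\E_{\nu\wedge N}Q_n$. We have $\tilde f\le2\lambda$, and $\rho(\sum_n\tilde Q_n)^2\le\tau^2\tilde f$ by \eqref{eq.jensen}. On $\{\nu=\infty\}$ we have $\E_n\tilde Q_n=\E_nQ_n$ for all $n$. The hypothesis and Chebyshev's inequality give
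\[
\Big|\Big\{\rho\Big(\sum_n\E_n\tilde Q_n\Big)^2>\lambda\Big\}\Big|
\lesssim\lambda^{-p_0/2}\,\E\tilde f^{p_0/2}\lesssim\lambda^{-1}\E f,
\]
and \eqref{eq.weak} follows.

\emph{Step 2} -- We prove \eqref{eq.sparse}. For a dyadic interval $I$ of generation $m\le N$ put $T_I:=\one_I\sum_{n\ge m}\E_nQ_n$. Call a dyadic interval $J\subseteq I$ of generation $k\le N$ a \emph{successor} of $I$ if it is maximal with the property that
\[
\rho\Big(\sum_{n=m}^k\E_nQ_n\Big)^2>2C_1\lb f\rb_I\quad\text{on }J.
\]
By the monotonicity of $\rho$ and by \eqref{eq.weak}, rescaled to $I$, the successors have total length at most $|I|/2$. By their maximality,
\[
T_I=P_I+\sum_{J\text{ successor of }I}T_J,
\]
where $P_I$ is $\cC(E)$-valued and $\rho(P_I)^2\le2C_1\lb f\rb_I\one_I$. Start from $[0,1)$ and iterate, and let $\mathscr I$ be the family of intervals that occur. By \eqref{eq.type},
\[
\rho\Big(\sum_n\E_nQ_n\Big)^2\le2C_1\tau^2\sum_{I\in\mathscr I}\lb f\rb_I\one_I.
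\]
The sets obtained by removing from each $I\in\mathscr I$ its successors are disjoint and have measure at least $|I|/2$. Therefore $\sum_{I\in\mathscr I}|I|\lb f\rb_I\lb g\rb_I\le2\int f^*g^*$, which gives \eqref{eq.sparse}.

\emph{Step 3} -- By \eqref{eq.sparse}, duality and the scalar maximal inequality, \eqref{eq.D} holds for the dyadic filtration for every $p>2$. It remains to pass to an arbitrary finite filtration $(\F_n)_{n=0}^N$. By inserting zero terms we may assume that $\F_0$ is trivial and that $\F_N$ is the full $\sigma$-algebra. By continuity we may assume that all transition probabilities are multiples of $2^{-m}$ for some $m$. Use the $n$th block of $m$ binary digits of $t\in[0,1)$ to select an atom of $\F_n$ inside the atom of $\F_{n-1}$ already selected, according to these probabilities. This defines a measure preserving map $\pi$ with $\E(h\circ\pi\,|\,\cD_{mn})=\E(h\,|\,\F_n)\circ\pi$ for all $h$. Thus \eqref{eq.D} for $(\F_n)$ is a special case of the dyadic inequality.
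\end{proof}

We next dualise $(D_p)$. A \emph{positive form} is a positive semidefinite symmetric bilinear form $b$ on $E$. For $Q=\sum_ix_i\ot x_i$ we put
\[
\lb b,Q\rb:=\sum_ib(x_i,x_i),\qquad \rho^*(b):=\sup\{\lb b,Q\rb:\ \rho(Q)\le1\}.
\]
For $1<s\le\infty$ the maximal inequality in question reads as follows.
\begin{itemize}
\item[$(M_s)$] There is a constant $C$ such that, on every finite filtered probability space, every random positive form $b$ with $\rho^*(b)<\infty$ admits a random positive form $b^\sharp$ with
\[
\E_nb\le b^\sharp\ \text{ for all }n,\qquad\|\rho^*(b^\sharp)\|_s\le C\|\rho^*(b)\|_s.
\]
\end{itemize}

\begin{prop}\label{p.dual}
Let $2\le p<\infty$, and let $s$ be the exponent conjugate to $r:=p/2$. Then $(D_p)$ and $(M_s)$ are equivalent.
\end{prop}

\begin{proof}
Let $V$ be the linear span of $\cC(E)$. Linear functionals on $V$ are the same as symmetric bilinear forms on $E$. For $P\in V$ put
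\[
\bar\rho(P):=\inf\Big\{\sum_i\rho(Q_i)^2:\ Q_i\in\cC(E),\ P\le\sum_iQ_i\Big\}.
\]
This functional is sublinear and vanishes on $-\cC(E)$. By \eqref{eq.type} we have $\tau^{-2}\rho^2\le\bar\rho\le\rho^2$ on $\cC(E)$. Every linear functional $b\le\bar\rho$ is therefore a positive form with $\rho^*(b)\le1$.

Assume $(M_s)$ and put $P:=\sum_n\E_nQ_n$. Choose $g\ge0$ with $\|g\|_s=1$ and $\E(g\rho(P)^2)=\|\rho(P)^2\|_r$. The Hahn--Banach theorem, applied at each point of the probability space, gives positive forms $b$ with $\rho^*(b)\le g$ and $\lb b,P\rb=g\bar\rho(P)$. Then
\[
\tau^{-2}\|\rho(P)^2\|_r\le\E\lb b,P\rb=\sum_n\E\lb\E_nb,Q_n\rb
\le\E\Big\lb b^\sharp,\sum_nQ_n\Big\rb\le C\Big\|\rho\Big(\sum_nQ_n\Big)^2\Big\|_r,
\]
which is $(D_p)$.

Conversely, assume $(D_p)$ and let $\|\rho^*(b)\|_s\le1$. For $V$-valued $P$ put $\mathcal N(P):=C^2\tau^2\|\bar\rho(P)\|_r$. For $\cC(E)$-valued $Q_n$ we have
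\[
\sum_n\E\lb\E_nb,Q_n\rb=\E\Big\lb b,\sum_n\E_nQ_n\Big\rb\le\mathcal N\Big(\sum_nQ_n\Big).
\]
Consequently the functional
\[
\tilde{\mathcal N}(P):=\inf_{Q_n\ge0}\Big\{\mathcal N\Big(P+\sum_nQ_n\Big)-\sum_n\E\lb\E_nb,Q_n\rb\Big\}
\]
lies between $-\mathcal N(-P)$ and $\mathcal N(P)$, and it is sublinear. Choose a linear functional $P\mapsto\E\lb b^\sharp,P\rb$ below $\tilde{\mathcal N}$. For $Q\ge0$ and any $n$ we have $\tilde{\mathcal N}(-Q)\le-\E\lb\E_nb,Q\rb$, so $b^\sharp\ge\E_nb$. From $\tilde{\mathcal N}\le\mathcal N$ we obtain $\|\rho^*(b^\sharp)\|_s\le C^2\tau^2$.
\end{proof}

For a function $Q$ on $\R$ and $r>0$, let $\Av_rQ(t):=r^{-1}\int_0^rQ(t-u)\,du$. The next lemma is the form in which $(D_p)$ will be used.

\begin{lem}\label{l.average}
Suppose that $E$ has $(D_p)$. For all finite sequences of numbers $r_j>0$ and elementary functions $F_j:\R\to H\ot E$,
\[
\int_\R\rho\Big(\sum_j\Av_{r_j}[F_j](t)\Big)^p\,dt\lesssim\E\int_\R\Big\|\sum_j\eps_jF_j(t)\Big\|_{\g(H,E)}^p\,dt.
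\]
\end{lem}

\begin{proof}
For $a\in\{0,\frac13\}$ and $n\in\Z$, let $\E_n^a$ be the averaging operator over the intervals $2^{-n}([0,1)+k+(-1)^na)$, $k\in\Z$. For fixed $a$ these partitions are nested. The endpoints of the two partitions of level $n$ are at least $2^{-n}/3$ apart. Choose $n(j)$ with $3r_j<2^{-n(j)}\le6r_j$. Then $[t-r_j,t]$ lies in a single interval of one of the two partitions of level $n(j)$, and so
\[
\Av_{r_j}[F_j]\le6\big(\E^0_{n(j)}[F_j]+\E^{1/3}_{n(j)}[F_j]\big).
\]
For each $a$, apply $(D_p)$ on every interval of the coarsest partition that occurs, and add the $p$th powers. Here terms with the same $n(j)$ are grouped together, and $[F_j]$ is approximated by $\E^a_m[F_j]$ with $m\to\infty$. This bounds the left-hand side of the lemma by a constant times $\int\rho(\sum_j[F_j])^p\,dt$. Now use \eqref{eq.rad} and $p\ge2$.
\end{proof}

\section{Stochastic convolutions}\label{s.conv}

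From now on $H\neq\{0\}$, and $W_H$ is a cylindrical Brownian motion with respect to a filtration $\FF$ on $(\Omega,\F,\P)$. The subscript $\FF$ denotes the closed subspace of adapted processes. Adapted finite rank step processes are dense in $L^p_\FF(\R_+\times\Omega;\g(H,E))$, and we extend them by zero to negative times. If $E$ is a UMD space and $1<p<\infty$, the It\^o isomorphism \cite{NVW07} states that adapted integrands satisfy
\begin{equation}\label{eq.ito}
\E\Big\|\int_0^\infty\Phi\,dW_H\Big\|^p\eqsim\E\|\Phi\|^p_{\g(L^2(\R_+;H),E)}.
\end{equation}
If $E$ has type $2$, then $L^2(\R_+;\g(H,E))$ embeds continuously into $\g(L^2(\R_+;H),E)$.

\begin{thm}\label{t.char}
Let $E$ be a UMD space with type $2$, let $2\le p<\infty$, and let $s$ be conjugate to $p/2$. The following are equivalent:
\begin{enumerate}
\item $E$ has $(S_p)$;
\item $E$ has $(D_p)$;
\item $E$ has $(M_s)$.
\end{enumerate}
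If these conditions hold for one $p\in[2,\infty)$, they hold for all $p\in(2,\infty)$.
\end{thm}

\begin{proof}
In view of Propositions \ref{p.dyadic} and \ref{p.dual}, only the equivalence of (1) and (2) needs proof.

(2)$\Rightarrow$(1): Let $r_1\ge\dots\ge r_N>0$. By \eqref{eq.ito}, Fubini's theorem and the Kahane--Khintchine inequality, it suffices to show for elementary functions $G_n:\R\to H\ot E$ that
\begin{equation}\label{eq.det}
\E\int_\R\|\Phi^t\|^p_{\g(L^2(\R_+;H),E)}\,dt\lesssim\E\int_\R\Big\|\sum_n\eps_nG_n(t)\Big\|^p_{\g(H,E)}\,dt,
\end{equation}
where
\[
\Phi^t(u):=\sum_n\eps_nr_n^{-1/2}\one_{\{u<r_n\}}G_n(t-u),\qquad u>0.
\]
Let $I_j:=(2^{j-1},2^j]$ and
\[
F_j:=\sum_{n:\,r_n\in I_j}\eps_n(2^j/r_n)^{1/2}G_n.
\]
Let $\E_m$ be the conditional expectation given $\eps_1,\dots,\eps_m$, and let $m(u)$ be the number of indices $n$ with $r_n>u$. For $u\in I_i$ we have $\Phi^t(u)=\sum_{j\ge i}2^{-j/2}\E_{m(u)}F_j(t-u)$. Hence
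\[
\Phi^t=\sum_{l\ge0}2^{-l/2}\Phi^t_l,\qquad
\Phi^t_l(u):=\sum_{i\in\Z}2^{-i/2}\one_{I_i}(u)\,\E_{m(u)}F_{i+l}(t-u).
\]
Each $\Phi^t_l$ is elementary, and the series converges in $L^2(\R_+;\g(H,E))$.

Fix $l$ and $t$. The intervals $I_i$ are disjoint and $[\E_mR]\le\E_m[R]$, so
\[
\int_0^\infty[\Phi^t_l(u)]\,du\le\sum_{m=0}^N\E_mP_m,\qquad
P_m:=\sum_i2^{-i}\int_{I_i\cap\{m(u)=m\}}[F_{i+l}(t-u)]\,du.
\]
Moreover $\sum_mP_m\le\sum_i\Av_{2^i}[F_{i+l}](t)$. By \eqref{eq.gamma} and $(D_p)$, applied on $\{-1,1\}^N$,
\[
\E\|\Phi^t_l\|^p_{\g(L^2(\R_+;H),E)}\lesssim\E\,\rho\Big(\sum_i\Av_{2^i}[F_{i+l}](t)\Big)^p.
\]
Now integrate over $t$ and apply Lemma \ref{l.average} for each fixed choice of the signs $\eps_n$. With an independent Rademacher sequence $(\eps_j')$ this gives
\[
\E\int_\R\|\Phi^t_l\|^p_{\g(L^2(\R_+;H),E)}\,dt\lesssim\E\int_\R\Big\|\sum_j\eps'_jF_j(t)\Big\|_{\g(H,E)}^p\,dt,
\]
uniformly in $l$. The sum $\sum_j\eps'_jF_j$ has the same law as $\sum_jF_j$, and the factors $(2^j/r_n)^{1/2}$ are at most $\sqrt2$. By the contraction principle, the last expression is bounded by a constant times the right-hand side of \eqref{eq.det}. Summing over $l$ proves \eqref{eq.det}.

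(1)$\Rightarrow$(2): Let $Q_n=\sum_kx_{nk}\ot x_{nk}$ for $0\le n\le N$, where the finitely many functions $x_{nk}:[0,1)\to E$ are $\cD_N$-measurable and are extended by zero to $\R$. Let $\mathfrak r_1,\mathfrak r_2,\dots$ be the Rademacher functions on $[0,1)$, and let $\kappa(n,k)$ be distinct positive integers. For $m\ge N$ put
\[
g_n^m:=\sum_k\mathfrak r_{m+\kappa(n,k)}\,x_{nk}.
\]
Apply $(S_p)$ with $r_n=2^{-n}$ to the deterministic integrands $h\ot g_n^m$, where $h\in H$ is a unit vector. By \eqref{eq.gamma} and \eqref{eq.ito},
\begin{equation}\label{eq.nec}
\E\int_0^1\rho(P^m(t))^p\,dt\lesssim\E\int_0^1\Big\|\sum_n\eps_ng_n^m(t)\Big\|^p\,dt,
\end{equation}
where
\[
P^m(t):=\int_\R\Big(\sum_n\eps_nr_n^{-1/2}\one_{(t-r_n,t)}(v)\,g_n^m(v)\Big)^{\ot2}dv.
\]
On each atom of $\cD_N$ the variables $\eps_n\mathfrak r_{m+\kappa(n,k)}$ are independent random signs. Rademacher sums are dominated by Gaussian sums, so the right-hand side of \eqref{eq.nec} is $\lesssim\int\rho(\sum_nQ_n)^p\,dt$, uniformly in $m$. For $i\ne j$ the products $\mathfrak r_{m+i}\mathfrak r_{m+j}$ tend weakly to $0$ in $L^2(0,1)$ as $m\to\infty$. Hence $P^m(t)\to\sum_n\Av_{r_n}Q_n(t)$, and Fatou's lemma gives
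\[
\int_0^1\rho\Big(\sum_n\Av_{r_n}Q_n\Big)^p\,dt\lesssim\int_0^1\rho\Big(\sum_nQ_n\Big)^p\,dt.
\]
By the reflection $t\mapsto1-t$, the same holds for the forward averages $\Av^+_rQ(t):=r^{-1}\int_0^rQ(t+u)\,du$. Since $\E_nQ_n\le\Av_{r_n}Q_n+\Av^+_{r_n}Q_n$ on $[0,1)$, we obtain \eqref{eq.D} for the dyadic filtration. Proposition \ref{p.dyadic} completes the proof.
\end{proof}

Let $\Sigma_\sigma:=\{z\ne0:|\arg z|<\sigma\}$. We make the following assumption on $A$.
\begin{itemize}
\item[(A)] The operator $\Lambda:=-A$ is sectorial with dense domain and dense range. For some $\sigma<\pi/2$ it has a bounded $H^\infty(\Sigma_\sigma)$-calculus, with $\|\phi(\Lambda)\|\le K\sup_{\Sigma_\sigma}|\phi|$.
\end{itemize}
That (A) and $(S_p)$ imply stochastic maximal regularity is known from \cite{NVW12b}, where $A$ is taken invertible. We give a direct proof from $(D_p)$, which supplies the uniform constant needed below.

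\begin{thm}\label{t.smr}
Let $E$ be a UMD space with type $2$ and $(D_p)$, and assume {\rm(A)}. Then \eqref{eq.smr} holds for all $G\in L^p_\FF(\R_+\times\Omega;\g(H,E))$ with $C=C'K$. Here $C'$ depends only on $p$, $\sigma$, and the UMD, type $2$ and $(D_p)$ constants of $E$.
\end{thm}

\begin{proof}
Put $k(u):=\Lambda^{1/2}S(u)$. Since $\Lambda^{1/2}$ is closed, it suffices by density to consider adapted step processes with values in $H\ot\Dom(A)$. By \eqref{eq.ito} we then have to prove that
\begin{equation}\label{eq.goal}
\Big(\int_\R\|u\mapsto k(u)G(t-u)\|^p_{\g(L^2(\R_+;H),E)}\,dt\Big)^{1/p}\lesssim K\|G\|_{L^p(\R;\g(H,E))}
\end{equation}
for elementary $G:\R_+\to H\ot\Dom(A)$. The function $u\mapsto k(u)G(t-u)$ belongs to $L^2(\R_+;\g(H,E))$. By Fatou's lemma we may therefore restrict $u$ to $\bigcup_{|j|\le J}I_j$, provided the estimate is uniform in $J$.

Let $\psi(z):=z^{1/2}e^{-z}$ and $\psi_w(z):=z^{3/2}e^{-wz}$ for $\frac12\le w\le1$. For $u\in I_j$ we have
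\[
k(u)=k(2^j)-\int_u^{2^j}k'(v)\,dv
=2^{-j/2}\Big(\psi(2^j\Lambda)+\int_{1/2}^1\one_{\{u\le2^jw\}}\psi_w(2^j\Lambda)\,dw\Big).
\]
On the restricted range of $u$ this says that
\begin{equation}\label{eq.rep}
k(u)G(t-u)=\Psi^t_{\psi,1}(u)+\int_{1/2}^1\Psi^t_{\psi_w,w}(u)\,dw,
\end{equation}
where
\[
\Psi^t_{\phi,w}(u):=\sum_{|j|\le J}2^{-j/2}\one_{(2^{j-1},2^jw]}(u)\,\phi(2^j\Lambda)G(t-u).
\]
Fix $w$ and $\phi\in\{\psi,\psi_w\}$, and put $F_j:=\phi(2^j\Lambda)G$. The intervals in the last sum are disjoint, so
\[
\int_0^\infty[\Psi^t_{\phi,w}(u)]\,du\le\sum_{|j|\le J}\Av_{2^j}[F_j](t).
\]
On $\Sigma_\sigma$ we have $|\phi(z)|\le C_\sigma\min\{|z|^{1/2},|z|^{-1}\}$, uniformly in $w$. By (A) and the ideal property, for every choice of signs,
\[
\Big\|\sum_{|j|\le J}\eps_jF_j(t)\Big\|_{\g(H,E)}\le K\sup_{z\in\Sigma_\sigma}\sum_j|\phi(2^jz)|\,\|G(t)\|_{\g(H,E)}\lesssim K\|G(t)\|_{\g(H,E)}.
\]
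By \eqref{eq.gamma} and Lemma \ref{l.average}, the norm of $t\mapsto\Psi^t_{\phi,w}$ in $L^p(\R;\g(L^2(\R_+;H),E))$ is therefore $\lesssim K\|G\|_{L^p(\R;\g(H,E))}$. Now \eqref{eq.goal} follows from \eqref{eq.rep} and Minkowski's inequality.
\end{proof}

\section{Continuous dependence on the coefficients}\label{s.dep}

Let $2<p<\infty$, and let $E$ be a UMD space with type $2$ and $(D_p)$. We consider
\begin{equation}\label{eq.semi}
dX=AX\,dt+\big[G+B((-A)^{1/2}X)\big]\,dW_H,\qquad X(0)=0,
\end{equation}
together with the corresponding equations with coefficients $A_n$, $G_n$, $B_n$. We assume:
\begin{itemize}
\item[(A1)] The operators $A$ and $A_n$ satisfy (A) with the same $\sigma$ and $K$.
\item[(A2)] For all $\lambda>0$ and $x\in E$ we have $R(\lambda,A_n)x\to R(\lambda,A)x$.
\item[(B1)] The maps $B,B_n:E\to\g(H,E)$ vanish at $0$ and are Lipschitz continuous with a common constant $L$. This constant satisfies $c:=LC'K<1$, with $C'$ as in Theorem \ref{t.smr}.
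\item[(B2)] For all $x\in E$ we have $B_n(x)\to B(x)$ in $\g(H,E)$.
\end{itemize}
Write $TG:=(-A)^{1/2}S\diamond G$, and define $T_n$ in the same way. By Theorem \ref{t.smr}, the map $U\mapsto T(G+B(U))$ is a strict contraction on $L^p_\FF(\R_+\times\Omega;E)$. If $U$ is its fixed point, then $X:=S\diamond(G+B(U))$ is the unique mild solution of \eqref{eq.semi} with $(-A)^{1/2}X$ in this space, and $(-A)^{1/2}X=U$.

\begin{thm}\label{t.dep}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(B1)} and {\rm(B2)}, and suppose that $G_n\to G$ in $L^p_\FF(\R_+\times\Omega;\g(H,E))$. Then
\[
(-A_n)^{1/2}X_n\to(-A)^{1/2}X\quad\text{in }L^p(\R_+\times\Omega;E).
\]
\end{thm}

\begin{proof}
We follow the scheme of \cite[Lemma 2.6, Theorem 4.3]{KvN}.

\emph{Step 1} -- We show that $T_n\to T$ strongly. These operators are uniformly bounded. It is therefore enough to test on $\Phi=\one_{(a,b]\times F}\,h\ot x$, with $F\in\F_a$ and $x\in\Dom(A)$. Put $y:=(1-A)x$ and $x_n:=R(1,A_n)y$, and let $\Phi_n$ be obtained from $\Phi$ by replacing $x$ with $x_n$. Since $x_n\to x$, we have $T_n(\Phi_n-\Phi)\to0$.

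Let $\phi_u(z):=z^{1/2}e^{-uz}/(1+z)$. Then $(-A_n)^{1/2}S_n(u)x_n=\phi_u(-A_n)y$, and (A1) gives $\|\phi_u(-A_n)\|\lesssim(1+u)^{-1/2}$. The same holds for $A$. By (A1), (A2) and Vitali's theorem, the resolvents of $-A_n$ converge strongly outside $\overline{\Sigma_\sigma}$. Dominated convergence in the Cauchy integral shows that $\phi_u(-A_n)y\to\phi_u(-A)y$ for every $u>0$. By \eqref{eq.ito} and type $2$,
\[
\E\|T_n\Phi_n(t)-T\Phi(t)\|^p\lesssim\Big(\int_{a\wedge t}^{b\wedge t}\|\phi_{t-v}(-A_n)y-\phi_{t-v}(-A)y\|^2\,dv\Big)^{p/2}.
\]
The right-hand side tends to $0$ for every $t$. It is dominated by a multiple of $(1+t)^{-p/2}$, which is integrable because $p>2$. Hence $T_n\Phi_n\to T\Phi$.

\emph{Step 2} -- Let $U$ and $U_n$ be the fixed points. The contraction property gives
\[
\|U_n-U\|_p\le(1-c)^{-1}\|T_n(G_n+B_n(U))-T(G+B(U))\|_p.
\]
By dominated convergence, $G_n+B_n(U)\to G+B(U)$ in $L^p_\FF(\R_+\times\Omega;\g(H,E))$. The right-hand side therefore tends to $0$ by Step 1.
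\end{proof}

\section{Applications}\label{s.appl}

\subsection{Noncommutative $L^q$-spaces}

Let $\M$ be a von Neumann algebra and $2\le q<\infty$. The Haagerup space $L^q(\M)$ is a UMD space with type $2$, with constants depending only on $q$; see \cite{PX}. For semifinite $\M$ it is isometric to the usual tracial $L^q$-space. We need two further results.

The first is the noncommutative Khintchine inequality of Lust-Piquard \cite{LP} (see \cite{PX,HJX} for general $\M$). For $x_i\in L^q(\M)$,
\begin{equation}\label{eq.khin}
\E\Big\|\sum_i\g_ix_i\Big\|_q^2\eqsim_q\Big\|\sum_ix_i^*x_i\Big\|_{q/2}+\Big\|\sum_ix_ix_i^*\Big\|_{q/2}.
\end{equation}

The second is Junge's dual Doob inequality \cite{Junge}. Let $\mathcal R$ be a von Neumann algebra with a faithful normal state, and let $\mathcal E_n$ be state preserving conditional expectations onto an increasing sequence of von Neumann subalgebras. Then for $1\le r<\infty$ and positive $a_n\in L^r(\mathcal R)$,
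\begin{equation}\label{eq.junge}
\Big\|\sum_n\mathcal E_na_n\Big\|_r\le c_r\Big\|\sum_na_n\Big\|_r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.main}]
We verify $(D_q)$ for $E=L^q(\M)$. The inequality involves only finitely many elements of $E$. They lie in $L^q(e\M e)$ for a $\sigma$-finite projection $e$, so we may assume that $\M$ has a faithful normal state.

The real bilinear maps $(x,y)\mapsto x^*y$ and $(x,y)\mapsto xy^*$ induce real linear maps $\pi_1,\pi_2:E\ot E\to L^{q/2}(\M)$. Both send $\cC(E)$ into the positive cone, and by \eqref{eq.khin},
\[
\rho(Q)^q\eqsim_q\|\pi_1Q\|_{q/2}^{q/2}+\|\pi_2Q\|_{q/2}^{q/2}.
\]
Let $\Omega_0$ be a finite filtered probability space. Equip $\mathcal R:=L^\infty(\Omega_0)\ot\M$ with the product state, and let $\mathcal E_n:=\E_n\ot I$. Then $L^{q/2}(\mathcal R)=L^{q/2}(\Omega_0;L^{q/2}(\M))$, and $\pi_i\E_nQ_n=\mathcal E_n\pi_iQ_n$ by linearity. From \eqref{eq.junge} we obtain
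\begin{align*}
\E\rho\Big(\sum_n\E_nQ_n\Big)^q
&\eqsim_q\sum_{i=1}^2\Big\|\sum_n\mathcal E_n\pi_iQ_n\Big\|_{L^{q/2}(\mathcal R)}^{q/2}\\
&\lesssim_q\sum_{i=1}^2\Big\|\sum_n\pi_iQ_n\Big\|_{L^{q/2}(\mathcal R)}^{q/2}
\eqsim_q\E\rho\Big(\sum_nQ_n\Big)^q.
\end{align*}
This is $(D_q)$. By Proposition \ref{p.dyadic}, $E$ has $(D_p)$ for all $2<p<\infty$, with a constant depending only on $p$ and $q$. Theorems \ref{t.char} and \ref{t.smr} now give the two assertions.
\end{proof}

\subsection{Mixed norms}

For a Banach function space $Y$, let $Y^2$ be its $2$-concavification, given by $\|f\|_{Y^2}=\||f|^{1/2}\|_Y^2$. We recall some facts from Bourgain \cite{Bou} and Rubio de Francia \cite{RdF}. If $Z$ is a UMD Banach function space and $1<r<\infty$, then the lattice dyadic maximal operator is bounded on $L^r([0,1);Z)$ and on $L^{r'}([0,1);Z^*)$. If $Y^2$ is a UMD Banach function space, then so is $Y$, and $Y(E)$ is UMD for every UMD space $E$.

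\begin{prop}\label{p.perm}
Let $2<p<\infty$, and let $E$ have type $2$ and $(D_p)$.
\begin{enumerate}
\item Closed subspaces and quotients of $E$ have type $2$ and $(D_p)$.
\item If $Y^2$ is a UMD Banach function space, then $Y(E)$ has type $2$ and $(D_p)$.
\item If $\ell^2(E)$ has $(D_p)$, then $E$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Only $(D_p)$ for quotients needs an argument. Let $Q_n=\sum_ky_{nk}\ot y_{nk}$ take values in the cone of a quotient of $E$. At each point of the probability space, lift the Gaussian sum $\sum_{n,k}\g_{nk}y_{nk}$ to an $E$-valued random variable $\xi$ with at most twice its $L^2$-norm. Put $x_{nk}:=\E(\g_{nk}\xi)$. These vectors lift the $y_{nk}$. Since $E$ is $K$-convex, $\rho(\sum_{n,k}x_{nk}\ot x_{nk})\lesssim\rho(\sum_nQ_n)$. Now apply $(D_p)$ in $E$, and then the quotient map.

(2) Put $Z:=Y^2$. The space $Y$ has finite concavity. Together with the Kahane--Khintchine inequality in $E$, this gives
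\[
\rho_{Y(E)}(Q)^2\eqsim\big\|x\mapsto\rho_E(Q(x))^2\big\|_Z,
\]
where $Q(x)$ is obtained by evaluating both factors at $x$. By \eqref{eq.type} and the triangle inequality in $Z$, the space $Y(E)$ has type $2$. Next consider the dyadic filtration. Let $r=p/2$, let $f(t,x):=\rho_E(\sum_nQ_n(t,x))^2$, and let $0\le g\in L^{r'}([0,1);Z^*)$. Applying \eqref{eq.sparse} for almost every $x$ gives
\[
\iint\rho_E\Big(\sum_n\E_nQ_n\Big)^2g\,dt\,dx\lesssim\iint f^*g^*\,dt\,dx\lesssim\|f\|_{L^r(Z)}\|g\|_{L^{r'}(Z^*)}.
\]
Take the supremum over $g$ and use Proposition \ref{p.dyadic}.

(3) Let $Q_n$ be $\cC(E)$-valued on a finite filtered probability space $\Omega_0$. On $\Omega_0^m$, with the product filtration, let $\tilde Q_n(\omega):=m^{-1}\sum_{i=1}^m\iota_iQ_n(\omega_i)$. Here $\iota_i$ places a covariance in the $i$th coordinate of $\ell^2(E)$. Then
\[
\rho\Big(\sum_n\tilde Q_n(\omega)\Big)^2=\frac1m\sum_{i=1}^m\rho\Big(\sum_nQ_n(\omega_i)\Big)^2,
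\]
and the same formula holds with $\E_n\tilde Q_n$ and $\E_nQ_n$ in place of $\tilde Q_n$ and $Q_n$. Apply $(D_p)$ in $\ell^2(E)$ and let $m\to\infty$. The law of large numbers shows that $E$ has $(D_2)$.

Now take the dyadic filtration and $Q_n:=2^N\one_{[0,2^{-N})}\,x_n\ot x_n$ for $0\le n<N$. On $[2^{-n-1},2^{-n})$ we have $\E_nQ_n=2^nx_n\ot x_n$. Hence $(D_2)$ gives $\sum_n\|x_n\|^2\lesssim\E\|\sum_n\g_nx_n\|^2$. Thus $E$ has cotype $2$ as well as type $2$, and Kwapie\'n's theorem applies.
\end{proof}

\begin{cor}
Let $2\le q,r<\infty$ and $2<p<\infty$. Let $\mu$ be a $\sigma$-finite measure, and suppose that $L^r(\mu)$ and $\M$ are infinite-dimensional. Then $L^r(\mu;L^q(\M))$ has $(S_p)$ if and only if $r>2$ or $r=q=2$.
\end{cor}

\begin{proof}
For $r>2$ use Proposition \ref{p.perm}(2). For $r=q=2$ the space is a Hilbert space. For $r=2<q$ it contains $\ell^2(L^q(\M))$, and $L^q(\M)$ is not isomorphic to a Hilbert space since it contains $\ell^q$. So Proposition \ref{p.perm}(3) applies. In each case Theorem \ref{t.char} translates between $(D_p)$ and $(S_p)$.
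\end{proof}

\subsection{Symmetric operator spaces}

Let $\M$ be semifinite, with a faithful normal semifinite trace, and let $\mu_x$ be the singular value function of a measurable operator $x$. For a rearrangement invariant Banach function space $Y$ on $(0,\infty)$, the space $Y(\M)$ is normed by $\|x\|=\|\mu_x\|_Y$.

\begin{thm}
If $Y^2$ is a UMD Banach function space, then $Y(\M)$ is a UMD space with type $2$ which has $(S_p)$ for all $2<p<\infty$. In particular, Theorems \ref{t.smr} and \ref{t.dep} apply to the Lorentz spaces $L^{q,r}(\M)$ with $2<q,r<\infty$.
\end{thm}

\begin{proof}
The space $Y^2$ has nontrivial convexity and concavity. Hence there are $2<q_0<q_1<\infty$ such that the Boyd indices of $Y$ lie in $(q_0,q_1)$. For $s>0$ put
\[
\|x\|_{(s)}:=\inf\big\{s^{-1/q_0}\|x_0\|_{q_0}+s^{-1/q_1}\|x_1\|_{q_1}:\ x=x_0+x_1\big\}.
\]
Holmstedt's formula holds for the couple $(L^{q_0}(\M),L^{q_1}(\M))$, since its $K$-functional is equivalent to the commutative $K$-functional of $\mu_x$ (see \cite{PX}). It gives
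\[
\|x\|_{(s)}\eqsim\Big(\frac1s\int_0^s\mu_x^{q_0}\Big)^{1/q_0}+\Big(\frac1s\int_s^\infty\mu_x^{q_1}\Big)^{1/q_1}.
\]
As $\mu_x$ is decreasing, it follows that
\[
\mu_x(s)\lesssim\|x\|_{(s)}\lesssim\sum_{j<0}2^{j/q_0}\mu_x(2^js)+\sum_{j\ge0}2^{j/q_1}\mu_x(2^js).
\]
By the choice of $q_0$ and $q_1$, the right-hand side has $Y$-norm $\lesssim\|\mu_x\|_Y$. Also $\|x\|_{(s)}\eqsim\|x\|_{(2^k)}$ for $s\in[2^k,2^{k+1})$. Therefore
\begin{equation}\label{eq.embed}
\|x\|_{Y(\M)}\eqsim\Big\|\sum_{k\in\Z}\|x\|_{(2^k)}\one_{[2^k,2^{k+1})}\Big\|_Y.
\end{equation}

Let $E_k$ be $L^{q_0}(\M)+L^{q_1}(\M)$ with the norm $\|\cdot\|_{(2^k)}$, and let $E$ be the $\ell^{q_1}$-sum of the spaces $E_k$. Then $E$ is a quotient of $\ell^{q_1}(\Z;L^{q_0}(\M))\oplus\ell^{q_1}(\Z;L^{q_1}(\M))$. Property $(D_p)$ clearly passes to the direct sum of two spaces. By Theorem \ref{t.main} and Proposition \ref{p.perm}, both $E$ and $Y(E)$ are therefore UMD spaces with type $2$ and $(D_p)$. Send $x$ to the function which on $[2^k,2^{k+1})$ equals the copy of $x$ in $E_k$. By \eqref{eq.embed} this embeds $Y(\M)$ isomorphically into $Y(E)$. The result follows from Proposition \ref{p.perm}(1) and Theorem \ref{t.char}.
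\end{proof}

\subsection{The stochastic heat equation on quantum tori}

Let $\M_\theta$ be a $d$-dimensional quantum torus and $\Delta$ its Laplacian. The action of $\mathbb T^d$ embeds $L^q(\M_\theta)$ isometrically into $L^q(\mathbb T^d;L^q(\M_\theta))$, and it intertwines $\Delta$ with the ordinary Laplacian \cite{CXY}. By the Mihlin multiplier theorem for UMD spaces, $A=\Delta-1$ satisfies (A), with constants independent of $\theta$. Theorem \ref{t.main} shows that, for $2\le q<\infty$ and $2<p<\infty$, the solution of $du=(\Delta-1)u\,dt+G\,dW_H$ with $u(0)=0$ satisfies
\[
\E\int_0^\infty\|(1-\Delta)^{1/2}u(t)\|_{L^q(\M_\theta)}^p\,dt\le C_{p,q,d}\,\E\int_0^\infty\|G(t)\|^p_{\g(H,L^q(\M_\theta))}\,dt.
\]
Further generators with a bounded $H^\infty$-calculus of angle less than $\pi/2$ on noncommutative $L^q$-spaces can be found in \cite{JLX}. They include those of the Poisson semigroup on the free group and of the $q$-Ornstein--Uhlenbeck semigroups. Theorem \ref{t.main} applies to each of them after a shift by the identity.

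\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{Extension of a result of Benedek, Calder\'on and Panzone}, Ark. Mat. 22 (1984), 91--95.

\bibitem{CXY} Z. Chen, Q. Xu and Z. Yin, \emph{Harmonic analysis on quantum tori}, Comm. Math. Phys. 322 (2013), 755--805.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010), 2125--2165.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach Spaces, Volume II}, Springer, 2017.

\bibitem{Junge} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. 549 (2002), 149--190.

\bibitem{JLX} M. Junge, C. Le Merdy and Q. Xu, \emph{$H^\infty$ functional calculus and square functions on noncommutative $L^p$-spaces}, Ast\'erisque 305 (2006).

\bibitem{Kry} N. V. Krylov, \emph{SPDEs in $L_q((0,\tau],L_p)$ spaces}, Electron. J. Probab. 5 (2000), no. 13.

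\bibitem{KvN} M. Kunze and J. van Neerven, \emph{Approximating the coefficients in semilinear stochastic partial differential equations}, J. Evol. Equ. 11 (2011), 577--604.

\bibitem{Lac} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. 217 (2017), 181--195.

\bibitem{LNVW} E. Lorist, J. van Neerven, M. Veraar and L. Weis, \emph{Necessary conditions for deterministic and stochastic maximal regularity}, arXiv:2608.20266 (2026).

\bibitem{LV} E. Lorist and M. Veraar, \emph{Singular stochastic integral operators}, Anal. PDE 14 (2021), 1443--1507.

\bibitem{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. 303 (1986), 289--292.

\bibitem{Mei} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. 188 (2007), no. 881.

\bibitem{NVW07} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic integration in UMD Banach spaces}, Ann. Probab. 35 (2007), 1438--1478.

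\bibitem{NVW12a} J. van Neerven, M. Veraar and L. Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{NVW12b} J. van Neerven, M. Veraar and L. Weis, \emph{Maximal $L^p$-regularity for stochastic evolution equations}, SIAM J. Math. Anal. 44 (2012), 1372--1414.

\bibitem{NVW15} J. van Neerven, M. Veraar and L. Weis, \emph{On the $R$-boundedness of stochastic convolution operators}, Positivity 19 (2015), 355--384.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459--1517.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, in: Probability and Banach Spaces, Lecture Notes in Math. 1221, Springer, 1986, 195--222.

\bibitem{Yar} I. Yaroslavtsev, \emph{Burkholder--Davis--Gundy inequalities in UMD Banach spaces}, Comm. Math. Phys. 379 (2020), 417--459.

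\end{thebibliography}

\end{document}
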